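\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bl}{\bar\lambda}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\arccosh}{arccosh}
\allowdisplaybreaks

\title{Local limits of hook-weighted partitions and strict partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that random partitions weighted by any negative power of the ordinary, Jack or shifted hook product have a local limit in the bulk: the frequency of every finite boundary pattern obeys a law of large numbers. The main step is a uniqueness theorem for the associated lattice log-gas at every irrational density. As an application, we obtain the asymptotic number of hooks of each length, and in particular the limit conjectured by Han and Xiong for the number of distinct parts.
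\end{abstract}
\maketitle

\section{Introduction}

We follow \cite{Mac} for the terminology of partitions. A box $\square$ of a partition $\lambda$ has an \emph{arm length} $a_\square$, a \emph{leg length} $l_\square$ and a \emph{hook length} $a_\square+l_\square+1$. If $H_\lambda$ is the product of the hook lengths, then $f_\lambda=|\lambda|!/H_\lambda$ counts the standard tableaux of shape $\lambda$. A \emph{strict partition} $\bl$ has $\ell(\bl)$ distinct parts. Its shifted hook lengths are the numbers $\bl_i+\bl_j$ with $i<j$, and the numbers $\bl_i-x$ where $0\le x<\bl_i$ and $x$ is not a part. With these hook lengths, $f_{\bl}=|\bl|!/H_{\bl}$ counts the shifted standard tableaux. In both cases $m_k$ denotes the number of hooks of length $k$. Thus $m_1(\lambda)$ is the number of distinct parts of $\lambda$.

Fix $\alpha,\beta>0$. We study the probability measures
\begin{align*}
\PP_n(\lambda)&\propto\prod_{\square\in\lambda}\bigl((\alpha a_\square+l_\square+1)(\alpha a_\square+l_\square+\alpha)\bigr)^{-\beta/2},\\
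\bar\PP_n(\bl)&\propto\bigl(2^{-\ell(\bl)}f_{\bl}^2\bigr)^{\beta/2}
\end{align*}
on the partitions of $n$ and on the strict partitions of $n$. For $\beta=2$ they are the Jack--Plancherel measure \cite{Ke} and the shifted Plancherel measure. For $\alpha=1$ the first one is the $\beta$-Plancherel measure, proportional to $f_\lambda^\beta$.

\medskip
Exact formulas are available for many Plancherel averages of polynomials in hook lengths or contents; for strict partitions see Han and Xiong \cite{HX1} and Matsumoto \cite{Ma2}. Our aim is to determine statistics such as $m_k$, which depend on the individual steps of the boundary, for all $\alpha$ and $\beta$. For the Plancherel measure $(\alpha,\beta)=(1,2)$, the boundary converges locally to the discrete sine process \cite{BOO,Jo}, and Bufetov \cite{Bu} proved that $m_k/\sqrt n\to32k^2/((4k^2-1)\pi^2)$. These results rest on a determinantal structure, and a few other cases are Pfaffian (see \cite{BR,Ma1}). For the Jack--Plancherel measure with general $\alpha$, the global fluctuations and the first rows were studied in \cite{DF,GH}. We know of no local limit theorem in the bulk for general $\alpha$ or $\beta$; see also the discussion in \cite{AE}. Han and Xiong \cite{HX2} recently conjectured that, under the $\beta$-Plancherel measure,
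\begin{equation}\label{eq:conj}
\mathbb E[m_1(\lambda)]\sim c(\beta)\sqrt n
\end{equation}
for a non-decreasing function $c$. The known values are $c(0)=\sqrt6/\pi$, $c(1)=1$ and $c(2)=32/(3\pi^2)$, and they proved the upper bound $4/\pi$ for every $\beta>0$.

\medskip
We encode $\lambda$ by the \emph{word} $\eta\in\{0,1\}^\Z$ in which $\eta_x=1$ if and only if $x=\lambda_i-i$ for some $i\ge1$. The word of $\bl$ is defined as follows: $\eta_0=0$, the positive $x$ with $\eta_x=1$ are the parts of $\bl$, and $\eta_{-x}=1-\eta_x$ for $x\ge1$. It is the word of a partition $\bl^{\mathrm d}$ of size $2|\bl|$, the \emph{double} of $\bl$. Let $\tau$ be the shift, $(\tau\eta)_x=\eta_{x+1}$. A function of $\eta$ is \emph{local} if it depends on finitely many letters. The limiting density $\varrho(t)$ of ones near $x=t\sqrt n$ is given, for $0\le\vartheta\le\pi$, by
\begin{equation}\label{eq:rho}
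\begin{gathered}
t=\frac{2}{\pi\sqrt\alpha}\bigl(\sin\vartheta+(\pi-\vartheta)\cos\vartheta\bigr)-\frac{2\sqrt\alpha}{\pi}(\sin\vartheta-\vartheta\cos\vartheta),\\
\varrho(t)=\frac{\alpha\vartheta}{\alpha\vartheta+\pi-\vartheta}.
\end{gathered}
\end{equation}
It decreases strictly from $1$ to $0$ on $[t_-,t_+]=[-2\sqrt\alpha,2/\sqrt\alpha]$, and we extend it by constants. For $\alpha=1$ we have $\varrho(t)=\frac1\pi\arccos\frac t2$.

In Section \ref{sec: energy} we define, for each density $\rho$, a free energy $\F_\rho$ on the shift-invariant probability measures on $\{0,1\}^\Z$. It depends on $\alpha$ and $\beta$. Our results are the following.

\begin{thm}\label{th:main}
Let $\alpha,\beta>0$. For every irrational $\rho\in(0,1)$, the free energy $\F_\rho$ has a unique minimizer $\nu_\rho$, which is ergodic and has density $\rho$. For every local function $F$, every continuous function $\chi$ and every $\eps>0$, there is $\delta>0$ such that, for all large $n$,
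$$
\PP_n\Biggl(\biggl|\frac1{\sqrt n}\sum_{t_-\le x/\sqrt n\le t_+}\chi\Bigl(\frac x{\sqrt n}\Bigr)F(\tau^x\eta)-\int_{t_-}^{t_+}\chi(t)\,\nu_{\varrho(t)}(F)\,dt\biggr|>\eps\Biggr)\le e^{-\delta\sqrt n}.
$$
\end{thm}

The integral makes sense because $\varrho(t)$ is rational for only countably many $t\in[t_-,t_+]$. Strict partitions have the same local limits as ordinary ones.

\begin{thm}\label{th:strict}
Let $\beta>0$, and let $\nu_\rho$ and $\varrho$ correspond to $\alpha=1$. For $F$, $\chi$ and $\eps$ as above, there is $\delta>0$ such that, for all large $n$,
$$
\bar\PP_n\Biggl(\biggl|\frac1{\sqrt{2n}}\sum_{0\le x/\sqrt{2n}\le2}\chi\Bigl(\frac x{\sqrt{2n}}\Bigr)F(\tau^x\eta)-\int_0^2\chi(t)\,\nu_{\varrho(t)}(F)\,dt\biggr|>\eps\Biggr)\le e^{-\delta\sqrt n}.
$$
\end{thm}

\begin{thm}\label{th:hooks}
For $k\ge1$ put $c_k(\alpha,\beta)=\int_{t_-}^{t_+}\nu_{\varrho(t)}(\eta_0=0,\ \eta_k=1)\,dt$. Then
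$$
\frac{m_k(\lambda)}{\sqrt n}\to c_k(\alpha,\beta)\qquad\text{and}\qquad\frac{m_k(\bl)}{\sqrt n}\to\frac{c_k(1,\beta)}{\sqrt2}
$$
in probability and in mean, under $\PP_n$ and $\bar\PP_n$ respectively. The function $c_k(\alpha,\beta)$ is continuous in $\beta>0$, and
$$
\lim_{\beta\to0}c_k(1,\beta)=\frac8{\pi^2},\qquad\lim_{\beta\to\infty}c_1(1,\beta)=\frac4\pi.
$$
\end{thm}

This proves \eqref{eq:conj} for all $\beta>0$. It also shows that $c(\beta)$ jumps at $\beta=0$ and that the bound $4/\pi$ is sharp. We do not prove that $c(\beta)$ is monotone. Our limit theorems concern averages over the position $x$, and we make no claim about a single fixed position.

Several ideas come from earlier work. The reduction to a free energy of stationary processes follows Lebl\'e and Serfaty \cite{LS}. For the log-gas on the real line, Erbar, Huesmann and Lebl\'e \cite{EHL} proved uniqueness of the minimizer by displacement convexity. On the lattice, convexity leaves an ambiguity of one unit of height, and our main task is to remove it. For this we use irrationality of the slope, as Sheffield \cite{Sh} did for random surfaces with finite-range interactions. Concatenation of flat words along the limit shape was used by Aggarwal and Elboim \cite{AE} for the maximum of $f_\lambda$.

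The three theorems are proved in Section \ref{sec:proofs}. The central step is Theorem \ref{th:unique}.

\section{Convexity of hook products}

In Sections 2--4, the letters $c$ and $C$ denote positive constants that depend only on $\alpha$ and may change from line to line. Put
$$
g(a,l)=\log\bigl((\alpha a+l+1)(\alpha a+l+\alpha)\bigr),\qquad\Phi(\lambda)=\sum_{\square\in\lambda}g(a_\square,l_\square).
$$
The boxes of $\lambda$ correspond to the pairs $x<y$ with $\eta_x=0$ and $\eta_y=1$. The arm and leg lengths are the numbers of zeros and ones strictly between $x$ and $y$. Listing these pairs for the word of $\bl$ gives $H_{\bl^{\mathrm d}}=2^{\ell(\bl)}H_{\bl}^2$. Hence
\begin{equation}\label{eq:weights}
\PP_n(\lambda)\propto e^{-\beta\Phi(\lambda)/2},\qquad\bar\PP_n(\bl)\propto e^{-\beta\Phi(\bl^{\mathrm d})/4},
\end{equation}
with $\alpha=1$ in the second formula.

The \emph{height} of $\lambda$ is $\xi_\lambda(x)=\sum_{y\ge x}\eta_y$. The heights of partitions are exactly the functions $\xi:\Z\to\Z$ such that $\xi(x)-\xi(x+1)\in\{0,1\}$ and $\xi(x)=\max(-x,0)$ for large $|x|$. There are $\xi_\lambda(x)-\max(-x,0)$ boxes of content $x$. We identify a partition with its height. A box of content $x$ can be added when $\eta_{x-1}\eta_x$ is the pattern $10$, and adding it exchanges these two letters.

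\begin{lem}\label{lem:flip}
Let $\lambda^+$ and $\mu^+$ be obtained from $\lambda$ and $\mu$ by adding a box of content $x$. Suppose that
$$
\delta(y):=\bigl(\xi_\mu(y)-\xi_\mu(x)\bigr)-\bigl(\xi_\lambda(y)-\xi_\lambda(x)\bigr)\ge0
$$
for all $y$. Then
$$
\bigl(\Phi(\lambda^+)-\Phi(\lambda)\bigr)-\bigl(\Phi(\mu^+)-\Phi(\mu)\bigr)\ge c\sum_{y\ne x}\frac{\delta(y)}{(y-x)^2}.
$$
\end{lem}

\begin{proof}
Let $\omega(a,l)=g(a+1,l)+g(a,l+1)-g(a,l)-g(a+1,l+1)$. Since
$$
\log\frac{(z+\alpha)(z+1)}{z(z+\alpha+1)}\ge\frac{\alpha}{(z+\alpha)(z+1)}\qquad(z>0),
$$
we have $\omega(a,l)\ge c/(a+l+2)^2$. Adding the box creates the term $g(0,0)$ and lengthens some legs and some arms.

Suppose that $a_l$ zeros lie strictly between $x$ and the $(l+1)$-th one to the right of $x$. The corresponding leg contributes
$$
g(a_l,l+1)-g(a_l,l)=\sum_{a\ge a_l}\omega(a,l).
$$
With $y=x+a+l+2$, the conditions that this one exists and that $a\ge a_l$ amount to $l<\xi_\lambda(x)-\xi_\lambda(y)$. So the legs contribute
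$$
\sum_{y\ge x+2}\ \sum_{0\le l<\xi_\lambda(x)-\xi_\lambda(y)}\omega(y-x-2-l,l).
$$
In the same way, the arms contribute
$$
\sum_{y\le x-2}\ \sum_{0\le a<x-y-\xi_\lambda(y)+\xi_\lambda(x)}\omega(a,x-y-2-a).
$$
Replacing $\lambda$ by $\mu$ deletes $\delta(y)$ terms from each inner sum, and each term is at least $c/(y-x)^2$. Finally, $\delta(x\pm1)=0$.
\end{proof}

For an integer-valued function $d$ on an interval of $\Z$, define
$$
\Gamma(d)=\sum_{x<y,\ |d(x)-d(y)|\ge2}\frac{(d(x)-d(y))^2}{(x-y)^2}.
$$
The next result is a quantitative midpoint convexity in the sense of \cite{Mu}. For $\alpha=1$, the related submodularity of $\log H_\lambda$ is due to Bj\"orner \cite{Bj}.

\begin{thm}\label{th:mid}
There is $c_0=c_0(\alpha)>0$ with the following property. If $\xi$ and $\xi'$ are heights, then so are $\xi^-=\lfloor(\xi+\xi')/2\rfloor$ and $\xi^+=\lceil(\xi+\xi')/2\rceil$, and
$$
\Phi(\xi)+\Phi(\xi')\ge\Phi(\xi^-)+\Phi(\xi^+)+c_0\,\Gamma(\xi-\xi').
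$$
\end{thm}

\begin{proof}
Put $d=\xi-\xi'$ and $Q(d)=\sum_{x<y}(d(x)-d(y))^2/(x-y)^2$. Suppose that $m=\max d\ge1$, and let $S=\{x:d(x)=m\}$. Then
$$
\xi-\one_S=\min(\xi,\xi'+m-1),\qquad\xi'+\one_S=\max(\xi',\xi-m+1)
$$
are heights. The difference $(\xi-\one_S)-\xi'=d-\one_S$ attains its maximum $m-1$ on $S$ and at the neighbours of $S$.

Pass from $\xi-\one_S$ to $\xi$ by adding one box at a time. By the last remark, boxes with the same contents can be added to $\xi'$ in the same order. Lemma \ref{lem:flip} applies at each step, with $\delta(y)=m-1-d(y)+\one_S(y)$. Summing gives
\begin{align*}
\Phi(\xi)+\Phi(\xi')-\Phi(\xi-\one_S)-\Phi(\xi'+\one_S)&\ge c\sum_{x\in S,\ y\notin S}\frac{d(x)-d(y)-1}{(x-y)^2}\\
&=\frac c4\bigl(Q(d)-Q(d-2\cdot\one_S)\bigr).
\end{align*}
So the move $(\xi,\xi')\mapsto(\xi-\one_S,\xi'+\one_S)$ preserves $\xi+\xi'$ and does not increase $\Phi(\xi)+\Phi(\xi')-\frac c4Q(d)$.

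Apply the move with $\xi$ and $\xi'$ interchanged until $d\ge0$. Then apply it as written as long as $\max d\ge2$. We end at $(\xi^+,\xi^-)$. The number $(\xi^+-\xi^-)(x)\in\{0,1\}$ is the parity of the original $d(x)$. Since $j^2-\one_{\{j\text{ odd}\}}$ vanishes for $|j|\le1$ and is at least $\frac89j^2$ otherwise, we get $Q(d)-Q(\xi^+-\xi^-)\ge\frac89\Gamma(d)$.
\end{proof}

We recall the discrete Pr\'ekopa--Leindler inequality of Klartag and Lehec \cite{KL} (see also \cite{HKS}). If $p_1,\dots,p_4$ are nonnegative functions on $\Z^r$ and
$$
p_1(\xi)p_2(\xi')\le p_3\bigl(\lfloor(\xi+\xi')/2\rfloor\bigr)\,p_4\bigl(\lceil(\xi+\xi')/2\rceil\bigr)
$$
for all $\xi,\xi'$, then $(\sum p_1)(\sum p_2)\le(\sum p_3)(\sum p_4)$. From now on, $b_0=c_0\beta/2$.

\begin{cor}\label{cor:sets}
Consider the partitions whose words agree with the word of a given partition outside a given finite interval. Let $\mu$ be the probability measure on this set proportional to $z^{|\lambda|}e^{-\beta\Phi(\lambda)/2}$, where $z>0$. For nonempty subsets $A$ and $A'$,
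$$
\mu(A)\mu(A')\le\exp\Bigl(-b_0\min_{\xi\in A,\,\xi'\in A'}\Gamma(\xi-\xi')\Bigr).
$$
\end{cor}

\begin{proof}
The set is closed under the two midpoints, and they preserve the total size. Let $\Gamma_0$ be the minimum in the statement. By Theorem \ref{th:mid} we may take $p_1=\mu\one_A$, $p_2=e^{b_0\Gamma_0}\mu\one_{A'}$ and $p_3=p_4=\mu$.
\end{proof}

\section{The energy of a partition}\label{sec: energy}

Apply the linear map
\begin{equation}\label{eq:map}
(x,\xi)\longmapsto\bigl(\alpha(x+\xi)-\xi,\ \alpha(x+\xi)+\xi\bigr)
\end{equation}
to the piecewise linear graph of $\xi_\lambda$. The image is the graph of a function $\Lambda(s)$. The letter $\eta_x$ gives a step over an interval $I_x=[s_x,s_{x+1}]$. This step has length $\alpha$ and slope $1$ if $\eta_x=0$, and length $1$ and slope $-1$ if $\eta_x=1$. We have $\int(\Lambda(s)-|s|)\,ds=2\alpha|\lambda|$.

Let $\zeta_n(x)=\sqrt n\int_{x/\sqrt n}^\infty\varrho(t)\,dt$. By \eqref{eq:rho}, with $s=2\sqrt{\alpha n}\cos\vartheta$, the map \eqref{eq:map} sends the graph of $\zeta_n$ to that of the Logan--Shepp--Vershik--Kerov curve
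$$
\Omega_n(s)=\frac2\pi\Bigl(s\arcsin\frac s{2\sqrt{\alpha n}}+\sqrt{4\alpha n-s^2}\Bigr),\qquad|s|\le2\sqrt{\alpha n},
$$
extended by $|s|$. A line of slope $-\rho$ is sent to a line of slope
$$
\sigma(\rho)=\frac{\alpha(1-\rho)-\rho}{\alpha(1-\rho)+\rho}.
$$
Put $u=\Lambda-\Omega_n$ and $v=\xi_\lambda-\zeta_n$. Since $\Omega_n$ is $1$-Lipschitz, \eqref{eq:map} gives
\begin{equation}\label{eq:uv}
2\min(1,\alpha)|v(x)|\le|u(s_x)|\le2\max(1,\alpha)|v(x)|.
\end{equation}
Let
$$
\gamma(a,l)=g(a,l)-2\int_0^1\!\!\int_0^1\log\bigl(\alpha(a+p)+l+q\bigr)\,dp\,dq.
$$
Expanding both terms about $\alpha(a+\frac12)+l+\frac12$ gives $|\gamma(a,l)|\le C/(a+l+1)^2$. For $x\le y$ put
\begin{equation}\label{eq:pair}
\E_{x,y}=\frac1{8\alpha}\iint_{(I_x\times I_y)\cup(I_y\times I_x)}\Bigl(\frac{u(s)-u(s')}{s-s'}\Bigr)^2ds\,ds'+(1-\eta_x)\eta_y\,\gamma(a,l),
\end{equation}
where $a$ and $l$ count the zeros and ones strictly between $x$ and $y$. The \emph{energy} of $\lambda$ is
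$$
\E_n(\lambda)=\sum_{x\le y}\E_{x,y}+\frac1\alpha\int_{|s|>2\sqrt{\alpha n}}u(s)\arccosh\frac{|s|}{2\sqrt{\alpha n}}\,ds.
$$
We call the last integral the \emph{edge term}. It is nonnegative. The following is the formula of Vershik and Kerov \cite{VK}, written for rectangular boxes.

\begin{lem}\label{lem:VK}
For a partition $\lambda$ of any size, $\Phi(\lambda)-|\lambda|\log(\alpha n)-\E_n(\lambda)$ does not depend on $\lambda$.
\end{lem}

\begin{proof}
Let $J(\Lambda)=\frac12\iint_{s<s'}\log(s'-s)(1+\Lambda'(s))(1-\Lambda'(s'))\,ds\,ds'$. A box contributes $\alpha(g-\gamma)$ to $J$, so $\Phi=J/\alpha+\sum_\square\gamma$. Expand $J(\Omega_n+u)$ in $u$. The quadratic part is
$$
-\frac14\iint\log|s-s'|\,u'(s)u'(s')\,ds\,ds'=\frac18\iint\Bigl(\frac{u(s)-u(s')}{s-s'}\Bigr)^2ds\,ds',
$$
by the Fourier transform. After an integration by parts, the linear part is $\int uU$, where $U$ is the logarithmic potential of the arcsine law $\frac12\Omega_n''$. This potential equals $\frac12\log(\alpha n)$ on $|s|\le2\sqrt{\alpha n}$, and exceeds this value by $\arccosh(|s|/2\sqrt{\alpha n})$ outside. Finally, $\int u=2\alpha(|\lambda|-n)$.
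\end{proof}

From \eqref{eq:uv} and \eqref{eq:pair} we get
\begin{equation}\label{eq:pairbd}
-\frac{C(1-\eta_x)\eta_y}{(y-x+1)^2}\le\E_{x,y}\le\frac{C(1+v(x)^2+v(y)^2)}{(y-x+1)^2}.
\end{equation}
We also need the bound
\begin{equation}\label{eq:mk}
m_k(\lambda)\le\sqrt{2|\lambda|}.
\end{equation}
Indeed, the hooks of length $k$ correspond to the corners of the $k$ partitions in the $k$-quotient of $\lambda$, whose sizes add up to at most $|\lambda|/k$. A partition of $r$ has at most $\sqrt{2r}$ corners, so \eqref{eq:mk} follows from the Cauchy--Schwarz inequality.

\medskip
We now localize the energy. Every word $\eta\in\{0,1\}^\Z$ has a profile $\Lambda$, defined up to translation. For $\rho\in[0,1]$ and $k\ge0$, let $e_k(\eta,\rho)$ be the quantity $\E_{0,k}$ of \eqref{eq:pair} with $u(s)=\Lambda(s)-\sigma(\rho)s$. It depends only on $\eta_0,\dots,\eta_k$ and is continuous in $\rho$. Put
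$$
D_k=\eta_0+\dots+\eta_{k-1}-k\rho.
$$
The increment of $\Lambda(s)-\sigma s$ over the first $k$ steps is $-(\alpha(1-\sigma)+1+\sigma)D_k$. Hence, uniformly in $\rho$,
\begin{equation}\label{eq:ek}
\frac{cD_k^2-C}{(k+1)^2}\le e_k(\eta,\rho)\le\frac{C(D_k^2+1)}{(k+1)^2}.
\end{equation}
The slope of $\Omega_n$ is a uniformly continuous function of $s/\sqrt n$. So, for fixed $k$ and for any family of partitions with $\sup|v|=o(\sqrt n)$,
\begin{equation}\label{eq:local}
\E_{x,x+k}=e_k\bigl(\tau^x\eta,\varrho(x/\sqrt n)\bigr)+o(1)
\end{equation}
uniformly in $x$.

For a shift-invariant probability measure $\nu$ with entropy $\ent(\nu)$, the \emph{free energy} is
$$
\F_\rho(\nu)=\frac\beta2\sum_{k\ge0}\int e_k(\eta,\rho)\,d\nu(\eta)-\ent(\nu).
$$
Entropy is affine and upper semicontinuous \cite{Wa}. By \eqref{eq:ek}, $\F_\rho(\nu)$ is therefore affine in $\nu$ and jointly lower semicontinuous in $(\rho,\nu)$. If it is finite, then
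\begin{equation}\label{eq:fin}
\sum_{k\ge1}\frac{\nu(D_k^2)}{k^2}<\infty,
\end{equation}
and in particular $\nu$ has density $\rho$. It is finite, uniformly in $\rho$, for the \emph{Sturmian measure}. This is the law of $\eta_x=\lfloor\rho(x+1)+\theta\rfloor-\lfloor\rho x+\theta\rfloor$ with $\theta$ uniform in $[0,1)$, and it has $|D_k|\le1$. The minimizers of $\F_\rho$ thus form a nonempty compact face of the simplex of invariant measures. Its extreme points are ergodic.

For a fixed local function $F$ and $z\in\mathbb R$, put
$$
P(\rho,z)=\max_\nu\bigl(z\nu(F)-\F_\rho(\nu)\bigr),\qquad P(\rho)=P(\rho,0).
$$
These functions are upper semicontinuous, and $P(\rho)$ is bounded. Define $P_K(\rho,z)$ in the same way, keeping only the terms $k\le K$ in $\F_\rho$. It is continuous. Taking a limit point of the maximizers and using \eqref{eq:ek}, we obtain
\begin{equation}\label{eq:PK}
\limsup_{K\to\infty}P_K(\rho,z)\le P(\rho,z).
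\end{equation}
The variational principle \cite{Wa} states that, for a local function $G$,
\begin{equation}\label{eq:var}
\lim_{R\to\infty}\frac1R\log\sum_{w\in\{0,1\}^R}\exp\sum_{0\le x<R}G(\tau^xw)=\max_\nu\bigl(\nu(G)+\ent(\nu)\bigr),
\end{equation}
where the words $w$ are extended arbitrarily.

For a word $w=w_0\cdots w_{R-1}$, define its energy and its boundary cost by
$$
E_\rho(w)=\sum_{0\le x\le y<R}e_{y-x}(\tau^xw,\rho),\qquad B_\rho(w)=\sum_{x=0}^RD_x(w)^2\Bigl(\frac1{x+1}+\frac1{R-x+1}\Bigr).
$$
The terms of $E_\rho(w)$ with $y-x>K$ add up to at least $-CR/K$. So \eqref{eq:PK} and \eqref{eq:var} give
\begin{equation}\label{eq:free}
\sum_{w\in\{0,1\}^R}e^{-\beta E_\rho(w)/2}\le e^{RP(\rho)+o(R)}.
\end{equation}

\section{Uniqueness of the minimizer}

In this section $0<\rho<1$, and $\nu,\nu'$ are ergodic minimizers of $\F_\rho$, possibly equal. For a finite word $w$, we write $\nu(w)$ for the probability that $\eta_0\eta_1\cdots$ begins with $w$.

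\begin{lem}\label{lem:close}
There are a sequence of integers $R\to\infty$, integers $R'=R-o(R)$, and sets $\T,\T'$ of words of length $R'$ with $\nu(\T)\to1$ and $\nu'(\T')\to1$, such that the following holds. For each integer $N$ with $|N-\rho R|\le2$, each $w\in\T$ is a prefix of a word $\hat w$ of length $R$ with $N$ ones which satisfies
$$
B_\rho(\hat w)=o(R),\qquad\nu(w)\le\exp\Bigl(-\frac\beta2E_\rho(\hat w)-RP(\rho)+o(R)\Bigr).
$$
The same holds for $\T'$ and $\nu'$. The error terms are uniform in $w$ and $N$.
\end{lem}

\begin{proof}
Let $V_k=\nu(D_k^2)+\nu'(D_k^2)$. By \eqref{eq:fin} we have $\sum_{k\le r}V_k/k=o(r)$. Since $\sum1/(k\log k)$ diverges, there is also a sequence $R'\to\infty$ with $V_{R'}\log R'=o(R')$. Choose $M\to\infty$ with $V_{R'}=o(M^2)$ and $M^2\log R'=o(R')$, and put
$$
R=R'+\lceil2M/\min(\rho,1-\rho)\rceil.
$$
For a suitable function $o(R)$, the following four properties hold with $\nu$-probability tending to $1$:
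\begin{gather*}
|D_{R'}|\le M,\qquad\sum_{x=0}^{R'}\frac{D_x^2+(D_{R'}-D_{R'-x})^2}{x+1}\le o(R),\\
\nu(w)\le e^{-R\ent(\nu)+o(R)},\qquad E_\rho(w)\le R\sum_k\nu(e_k)+o(R).
\end{gather*}
The first two follow from Markov's inequality. The third is the Shannon--McMillan theorem. The fourth follows from the ergodic theorem for the integrable function $\sum_ke_k$, together with the lower bound in \eqref{eq:ek}. Let $\T$ be the set of words with these properties, and define $\T'$ likewise.

The number of ones to be appended to $w\in\T$ differs from $\rho(R-R')$ by at most $M+2$. So it lies in $[0,R-R']$, and $\hat w$ exists. On the appended part, $|D_x|=O(M)$. Hence $B_\rho(\hat w)=O(M^2\log R)+o(R)=o(R)$. By \eqref{eq:ek}, the terms of $E_\rho(\hat w)$ that involve an appended letter add up to at most
$$
O(M^2)+O\biggl(\sum_{x<R'}\frac{M^2+(D_{R'}-D_x)^2}{R'-x}\biggr)=o(R).
$$
The claim now follows from $\F_\rho(\nu)=-P(\rho)$.
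\end{proof}

For two words of length $R'$, let $d_{w,w'}(x)=D_x(w)-D_x(w')$ for $0\le x\le R'$. This is an integer.

\begin{lem}\label{lem:two}
Uniformly over nonempty sets $A\subseteq\T$ and $A'\subseteq\T'$,
$$
\nu(A)\nu'(A')\le\exp\Bigl(o(R)-b_0\min_{w\in A,\,w'\in A'}\Gamma(d_{w,w'})\Bigr).
$$
\end{lem}

\begin{proof}
We embed the words in a large partition. Let $\varrho(t)=\rho$, take $n$ very large in terms of $R$, and put $x_0=\lfloor t\sqrt n\rfloor$. The function $\lfloor\zeta_n\rfloor$ is a height. Its word has $N$ ones in the window $[x_0,x_0+R)$, where $|N-\rho R|\le2$. For a word $w$ of length $R$ with $N$ ones, let $\lambda^w$ be obtained by writing $w$ in this window. Then $|v|\le1$ outside the window, and $|v(x_0+x)|\le|D_x(w)|+2$ inside it.

The edge term of $\E_n(\lambda^w)$ does not depend on $w$, and neither do the terms $\E_{x,y}$ with both indices outside the window. Let $\E'(w)$ be the sum of the remaining terms. Apply \eqref{eq:local} to the pairs inside the window, and \eqref{eq:pairbd} to the pairs with one index inside. We obtain
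$$
E_\rho(w)-C\log R\le\E'(w)\le E_\rho(w)+CB_\rho(w)+C\log R.
$$
By Lemma \ref{lem:VK}, the probability measure $\mu(w)\propto e^{-\beta\E'(w)/2}$ has the form required in Corollary \ref{cor:sets}. By \eqref{eq:free}, its normalizing sum is at most $e^{RP(\rho)+o(R)}$. Lemma \ref{lem:close} then gives $\nu(w)\le e^{o(R)}\mu(\hat w)$ for $w\in\T$, and similarly for $\nu'$. The map $w\mapsto\hat w$ is injective. On the first $R'+1$ sites of the window, the heights of $\lambda^{\hat w}$ and $\lambda^{\hat w'}$ differ by $-d_{w,w'}$. So Corollary \ref{cor:sets} applies.
\end{proof}

The quantity $\Gamma(d)$ vanishes when $d$ takes only two consecutive values, although the two words may then be very different. The next lemma shows that $\Gamma$ is large when the words differ everywhere and the average of $d$ is close to an integer.

\begin{lem}\label{lem:cross}
Let $d$ be an integer-valued function on an interval of $K=2^JK_0$ sites, divided into cells of $K_0$ consecutive sites. Suppose that, for some $j\in\Z$ and $\eps>0$,
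$$
\Bigl|\sum_x(d(x)-j)\Bigr|\le\frac{\eps K}2,\qquad\sum_{x\in\text{cell}}|d(x)-j|\ge\eps K_0\quad\text{for every cell}.
$$
Then $\Gamma(d)\ge\eps^2J/24$.
\end{lem}

\begin{proof}
We may assume that $j=0$. Let $d_+$ and $d_-$ be the positive and negative parts of $d$. For $r=2^iK_0$ with $0\le i<J$, divide the interval into pieces of length $r$. If $|\sum d|\le\eps r/2$ on some piece, then both $\sum d_+$ and $\sum d_-$ are at least $\eps r/4$ on that piece. Otherwise all these sums exceed $\eps r/2$ in absolute value. By the first hypothesis, two adjacent pieces then have sums of opposite signs. In both cases,
$$
\sum_{|x-y|\le2r}d_+(x)d_-(y)\ge\frac{\eps^2r^2}{16}.
$$
Divide by $r^2$ and sum over $i$. Since the sum of $r^{-2}$ over $r\ge|x-y|/2$ is at most $6/(x-y)^2$, we get
$$
6\sum_{x\ne y}\frac{d_+(x)d_-(y)}{(x-y)^2}\ge\frac{\eps^2J}{16}.
$$
If $d_+(x)d_-(y)>0$, then $d(x)-d(y)\ge2$ and $(d(x)-d(y))^2\ge4d_+(x)d_-(y)$. This proves the claim.
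\end{proof}

\begin{thm}\label{th:unique}
If $\rho\in(0,1)$ is irrational, then $\F_\rho$ has exactly one minimizer.
\end{thm}

\begin{proof}
Otherwise there are two distinct ergodic minimizers $\nu$ and $\nu'$. Choose a finite pattern $\pi$, of length $r_0$, with $|\nu(\pi)-\nu'(\pi)|=3\eps_0>0$. Let $\|\cdot\|$ be the distance to the nearest integer. Put $\eps=\eps_0/(3r_0)$ and $\delta=\eps/6$. Since $\rho$ is irrational, there is $I$ such that for every real $y$ some $0\le m<I$ satisfies $\|y-m\rho\|\le\delta/2$. Put $\kappa=1/(4I)$.

We shall choose a large $J$, then a large $K_0$, and finally let $R\to\infty$ along the sequence of Lemma \ref{lem:close}. Let $K=2^JK_0$ and $b=\lfloor R'/K\rfloor$. The \emph{blocks} are the intervals $[iK,(i+1)K)$ with $0\le i<b$, and each is divided into cells of length $K_0$. Let $\bar D_i(w)$ be the average of $D_x(w)$ over block $i$, and define the \emph{coarse profile} $\psi(w)$ by
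$$
\psi_i(w)=\delta\lfloor\bar D_i(w)/\delta\rfloor.
$$
For a pair $(w,w')$ with coarse profiles $\psi,\psi'$, write $d=d_{w,w'}$ and $\bar d_i=\bar D_i(w)-\bar D_i(w')$. Then $|\bar d_i-(\psi_i-\psi'_i)|\le\delta$. We sample $w$ and $w'$ independently from $\nu$ and $\nu'$.

\smallskip
\emph{Step 1: many blocks have an almost integral height difference.} Call block $i$ \emph{resonant} if $\|\psi_i-\psi_i'\|\le2\delta$. This holds whenever $\|\bar d_i\|\le\delta$, and it implies $\|\bar d_i\|\le\eps/2$. For an infinite word $\eta'$ we have
$$
D_x(\tau^m\eta')=D_{x+m}(\eta')-D_m(\eta'),\qquad D_m(\eta')\equiv-m\rho\pmod1.
$$
Therefore
$$
\bar D_i(\tau^m\eta')\equiv\bar D_i(\eta')+m\rho+\frac1K\sum_{x\in\text{block }i}\bigl(D_{x+m}(\eta')-D_x(\eta')\bigr)\pmod1.
$$
The law of the last average does not depend on $i$, and the average tends to $0$ as $K\to\infty$ by the ergodic theorem. For large $K_0$ it is thus at most $\delta/2$ in absolute value for all $m<I$, with probability at least $1/2$. On this event, one of the $I$ pairs $(\eta,\tau^m\eta')$ has $\|\bar d_i\|\le\delta$. All these pairs have the same law $\nu\otimes\nu'$. Hence each block is resonant with probability at least $1/(2I)=2\kappa$. It follows that, with probability at least $\kappa$, at least $\kappa b$ blocks are resonant. We call $(\psi,\psi')$ \emph{good} in this case.

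\smallskip
\emph{Step 2: the words differ on most cells.} Call a cell \emph{typical} for $w$ if the number of occurrences of $\pi$ inside it is within $\eps_0K_0$ of $\nu(\pi)K_0$. Let $\mathcal U$ be the set of $w\in\T$ for which at most $\kappa b/4$ blocks contain an atypical cell. Define $\mathcal U'$ in the same way from $\nu'$ and $\T'$. By the ergodic theorem and Markov's inequality, both sets have probability at least $1-\kappa/4$ once $K_0$ and then $R$ are large. Let $A_\psi$ and $A'_{\psi'}$ be the parts of $\mathcal U$ and $\mathcal U'$ with the given coarse profiles. Then
\begin{equation}\label{eq:good}
\sum_{(\psi,\psi')\text{ good}}\nu(A_\psi)\nu'(A'_{\psi'})\ge\frac\kappa2.
\end{equation}
If a cell is typical for both $w$ and $w'$, the two words differ in at least $\eps_0K_0/r_0$ of its letters. Also, $w_x\ne w'_x$ implies $d(x)\ne d(x+1)$. For large $K_0$ we deduce that $\sum_{x\in\text{cell}}|d(x)-j|\ge\eps K_0$ for every $j\in\Z$.

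\smallskip
\emph{Step 3: two lower bounds for $\Gamma$.} Let $(\psi,\psi')$ be good, $w\in A_\psi$ and $w'\in A'_{\psi'}$. At least $\kappa b/2$ blocks are resonant and have all their cells typical for both words. Lemma \ref{lem:cross} applies to each of them, so
$$
\Gamma(d)\ge\frac{\kappa\eps^2J}{48}\,b.
$$
Next put $\Delta_i=(\psi_i-\psi'_i)-(\psi_{i-1}-\psi'_{i-1})$. Keep only the pairs of sites lying in adjacent blocks. Jensen's inequality gives
$$
\Gamma(d)\ge\frac14\sum_{i=1}^{b-1}\bigl((\bar d_i-\bar d_{i-1})^2-1\bigr)\ge\frac18\sum_{i=1}^{b-1}\Delta_i^2-b.
$$

\smallskip
\emph{Step 4: summation over the profiles.} Insert the average of these two bounds in Lemma \ref{lem:two}, take square roots, and use $\sqrt{pq}\le(p+q)/2$. For good $(\psi,\psi')$ we get
$$
\nu(A_\psi)\nu'(A'_{\psi'})\le\frac{\nu(A_\psi)+\nu'(A'_{\psi'})}2\exp\biggl(o(R)+\frac{b_0b}4-\frac{b_0\kappa\eps^2Jb}{192}-\frac{b_0}{32}\sum_i\Delta_i^2\biggr).
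$$
Fix one of the two profiles. The other is determined by its first entry, which takes at most $2K/\delta+2$ values, and by the numbers $\Delta_i\in\delta\Z$. With $\Theta=\sum_{j\in\Z}e^{-b_0\delta^2j^2/32}$, the inequality \eqref{eq:good} therefore gives
$$
\frac\kappa2\le e^{o(R)}\Bigl(\frac{2K}\delta+2\Bigr)\Bigl(\Theta\,e^{b_0/4}\,e^{-b_0\kappa\eps^2J/192}\Bigr)^b.
$$
The constants $\eps,\delta,\kappa,\Theta$ do not depend on $J$ or $K_0$. Choose $J$ so that the last bracket is at most $1/2$, and then choose $K_0$ as required in Steps 1 and 2. Since $b\sim R/K$, the right side tends to $0$ as $R\to\infty$. This is a contradiction.
\end{proof}

\section{Sums over partitions}

From now on $C$ may also depend on $\beta$, $F$, $\chi$ and $z$. Let $\B=\Z\cap[t_-\sqrt n,t_+\sqrt n]$. Let $X_n(\lambda)$ and $\bar X_n(\bl)$ be the sums over $x$ in Theorems \ref{th:main} and \ref{th:strict}, without the factors $1/\sqrt n$ and $1/\sqrt{2n}$. Put
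$$
Z_n(z)=\sum_{|\lambda|=n}e^{zX_n(\lambda)-\beta\E_n(\lambda)/2},\qquad\bar Z_n(z)=\sum_{|\bl|=n}e^{z\bar X_n(\bl)-\beta\E_{2n}(\bl^{\mathrm d})/4}.
$$
Statements about strict partitions always refer to $\alpha=1$. Call a partition of $n$ \emph{regular} if $\E_n(\lambda)\le n^{2/3}$. Since $n$ has at most $e^{C\sqrt n}$ partitions, the other ones contribute at most $e^{C\sqrt n-\beta n^{2/3}/4}$ to these sums.

\begin{lem}\label{lem:shape}
Uniformly over the regular partitions of $n$, we have $\sup|v|=o(\sqrt n)$. There are $o(\sqrt n)$ ones to the right of $\B$ and $o(\sqrt n)$ zeros to its left. At most $e^{o(\sqrt n)}$ regular partitions have given letters in $\B$.
\end{lem}

\begin{proof}
By \eqref{eq:mk}, the terms $\gamma$ in $\E_n$ add up to $O(\sqrt n)$. So the double integral in $\E_n$ is $O(n^{2/3})$. The function $u$ is $2$-Lipschitz and $\int|u|\le4\alpha n$. Suppose that $|u(s_0)|\ge\eps\sqrt n$. Then $|u|\ge\eps\sqrt n/2$ on an interval of length $\eps\sqrt n/2$ about $s_0$. On the other hand, $|u|\le\eps\sqrt n/4$ on a set of measure $\sqrt n$ within distance $O_\eps(\sqrt n)$ of $s_0$. The double integral is then at least a positive multiple of $n$, which is impossible for large $n$. With \eqref{eq:uv}, this proves the first claim. The second follows by evaluating $v$ at the ends of $\B$.

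The number of boxes with content in $\B$ is $n+o(n)$, because $\int(\zeta_n(x)-\max(-x,0))\,dx=n$. So the values of $\xi_\lambda(x)-\max(-x,0)$ on the two sides of $\B$ form two partitions of size $o(n)$. There are $e^{o(\sqrt n)}$ choices for them, and together with the letters in $\B$ they determine $\lambda$.
\end{proof}

\begin{lem}\label{lem:upper}
For every real $z$,
\begin{align*}
\limsup_{n\to\infty}\frac{\log Z_n(z)}{\sqrt n}&\le\int_{t_-}^{t_+}P\bigl(\varrho(t),z\chi(t)\bigr)\,dt,\\
\limsup_{n\to\infty}\frac{\log\bar Z_n(z)}{\sqrt{2n}}&\le\int_0^2P\bigl(\varrho(t),z\chi(t)\bigr)\,dt.
\end{align*}
\end{lem}

\begin{proof}
Fix $K$ and let $\lambda$ be regular. By \eqref{eq:pairbd} and \eqref{eq:mk}, the terms $\E_{x,y}$ with $y-x>K$ add up to at least $-C\sqrt n/K$. By \eqref{eq:pairbd} and Lemma \ref{lem:shape}, those with $y-x\le K$ and $x\notin\B$ add up to at least $-o(\sqrt n)$. So \eqref{eq:local} gives
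\begin{equation}\label{eq:lowE}
\E_n(\lambda)\ge\sum_{x\in\B}\sum_{k\le K}e_k\bigl(\tau^x\eta,\varrho(x/\sqrt n)\bigr)-\frac{C\sqrt n}K-o(\sqrt n).
\end{equation}
By Lemma \ref{lem:shape}, we may sum over all words on $\B$ instead of over partitions, at the cost of a factor $e^{o(\sqrt n)}$. Divide $[t_-,t_+]$ into a fixed number of short intervals. On each of them replace $\varrho$ and $\chi$ by constants and apply \eqref{eq:var}. As the intervals shrink, we obtain the bound $\int P_K(\varrho,z\chi)\,dt+C/K$. The functions $P_K$ are uniformly bounded above, so \eqref{eq:PK} and Fatou's lemma give the first claim.

When $\alpha=1$, reversing and complementing the letters $\eta_0,\dots,\eta_k$ turns $e_k(\cdot,\rho)$ into $e_k(\cdot,1-\rho)$. Also $\varrho(-t)=1-\varrho(t)$. For $\bl^{\mathrm d}$, the sum in \eqref{eq:lowE} is therefore twice its part over $x\ge1$, up to $o(\sqrt n)$. Summing over the letters with $x\ge1$ gives the second claim.
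\end{proof}

\begin{lem}\label{lem:lower}
We have
$$
\liminf_{n\to\infty}\frac{\log Z_n(0)}{\sqrt n}\ge\int_{t_-}^{t_+}P(\varrho(t))\,dt,\qquad\liminf_{n\to\infty}\frac{\log\bar Z_n(0)}{\sqrt{2n}}\ge\int_0^2P(\varrho(t))\,dt.
$$
\end{lem}

\begin{proof}
Fix $\eps>0$. For each $\rho\in(0,1)$, Lemma \ref{lem:close} provides $R=R(\rho)$ with $1\le\log R\le\eps R$ and with the following property. For each $N$ with $|N-\rho R|\le2$, there is a set $W_{\rho,N}$ of words of length $R$ with $N$ ones such that
\begin{equation}\label{eq:W}
B_\rho(w)\le\eps R\quad(w\in W_{\rho,N}),\qquad\sum_{w\in W_{\rho,N}}e^{-\beta E_\rho(w)/2}\ge e^{R(P(\rho)-\eps)}.
\end{equation}
All $\rho'$ in some neighbourhood of $\rho$ satisfy
$$
|\rho'-\rho|<\frac1{2R},\qquad P(\rho')\le P(\rho)+\eps,\qquad|e_k(\cdot,\rho')-e_k(\cdot,\rho)|\le\frac\eps R\quad(k<R).
$$
By compactness, we can divide $[t_-+\eps,t_+-\eps]$ into finitely many intervals, each of which is mapped by $\varrho$ into one such neighbourhood. Let $R^*$ be the largest $R(\rho)$ used. Dilate each interval by $\sqrt n$ and tile it, up to $O(1)$ sites, by windows of the corresponding length $R(\rho)$.

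\smallskip
\emph{Construction.} Fix $J$ large in terms of $R^*$ and $\eps$, and put $n'=n-\lceil2J\sqrt n\rceil$. Start from the height $\lfloor\zeta_{n'}\rfloor$. Its word has, in each window, a number $N$ of ones with $|N-\rho R|\le2$. In each window, independently, replace these letters by a word $w\in W_{\rho,N}$. Let $\lambda$ be the resulting partition, and put $v'=\xi_\lambda-\zeta_{n'}$. Then $|v'|\le|D_x(w)|+2$ at position $x$ of a window, and $|v'|\le1$ elsewhere. Hence $|\lambda|=n'+O(R^*\sqrt n)$, and the number $m=n-|\lambda|$ lies between $J\sqrt n$ and $3J\sqrt n$.

We have $\lambda_1=(t_++o(1))\sqrt n$. Put $j=\lfloor m/\lambda_1\rfloor-1$, which is of order $J$. Split the $m$ missing boxes into $j$ rows of distinct lengths, each within $j$ of $m/j$, and place these rows on top of $\lambda$. Their lengths lie between $\lambda_1+1$ and $(t_++C/J)\sqrt n$. We obtain a partition $\tilde\lambda$ of $n$, and each $\tilde\lambda$ arises at most $O(J)$ times. Apart from $j$ new ones, its word is that of $\lambda$ translated by $j$. Moreover $|\xi_{\tilde\lambda}-\zeta_n|\le CJ$.

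\smallskip
\emph{Energy.} The profile of $\tilde\lambda$ differs from $|s|$ only within distance $C\sqrt n/J$ of the interval $|s|\le2\sqrt{\alpha n}$. So the edge term is at most
$$
CJ\cdot\frac{\sqrt n}J\cdot J^{-1/2}\le\eps\sqrt n.
$$
Also $\E_{x,y}=0$ unless $x$ or $y$ lies within $C\sqrt n/J$ of $\B$. By \eqref{eq:pairbd}, the pairs with $y-x>K$ contribute at most $CJ^2\sqrt n/K$. Fix $K\ge R^*$ so that this is at most $\eps\sqrt n$.

For the other pairs we use \eqref{eq:local}. Up to a total error $o(\sqrt n)$, they contribute the terms $e_{y-x}(\tau^x\eta,\varrho(x/\sqrt n))$, where $\eta$ is the word of $\lambda$. The pairs inside one window give at most $E_\rho(w)+\eps R$. By \eqref{eq:ek}, each remaining term is at most
$$
\frac{C(1+v'(x)^2+v'(y)^2)}{(y-x+1)^2}.
$$
In total these give at most $C(B_\rho(w)+\log R)$ for each window, and $C$ for each of the $O(\eps\sqrt n)$ relevant sites outside the windows. Therefore
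$$
\E_n(\tilde\lambda)\le\sum_{\text{windows}}E_\rho(w)+C\eps\sqrt n.
$$
Summing over the words and using \eqref{eq:W}, we get
$$
\log Z_n(0)\ge\sum_{\text{windows}}R\,P(\rho)-C\eps\sqrt n\ge\sqrt n\int_{t_-}^{t_+}P(\varrho(t))\,dt-C\eps\sqrt n.
$$
Letting $\eps\to0$ proves the first claim.

\smallskip
For strict partitions, carry out the construction with $2n$ in place of $n$, using only windows in the dilation of $[\eps,2-\eps]$. The letters with $x\ge1$ define a strict partition $\bl$. The height of its double satisfies $\xi(-x)=\xi(x+1)+x$ for $x\ge0$, while $\zeta_{n'}(-x)=\zeta_{n'}(x)+x$. So the bounds on $v'$ hold on the negative side as well, up to an additive constant. Add the $n-|\bl|$ missing boxes as new distinct largest parts, in the same way as above. The resulting double is again within $CJ$ of $\zeta_{2n}$. The same estimates, with the symmetry used in Lemma \ref{lem:upper}, bound its energy by $2\sum E_\rho(w)+C\eps\sqrt n$. The second claim follows.
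\end{proof}

\section{Proofs of Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:strict}]
The minimizer $\nu_\rho$ is unique by Theorem \ref{th:unique}. It is then ergodic, and it has density $\rho$ by \eqref{eq:fin}. Let $\nu^z$ attain the maximum in $P(\rho,z)$. Then
$$
z\nu_\rho(F)\le P(\rho,z)-P(\rho)\le z\nu^z(F).
$$
As $z\to0$ we have $\F_\rho(\nu^z)\to\min\F_\rho$. Lower semicontinuity and uniqueness give $\nu^z\to\nu_\rho$. Hence $P(\rho,z)$ is differentiable at $z=0$, with derivative $\nu_\rho(F)$. In particular, this derivative is measurable in $\rho$.

Let $L$ be the integral in Theorem \ref{th:main}. By \eqref{eq:weights} and Lemma \ref{lem:VK}, we have $\mathbb E[e^{zX_n}]=Z_n(z)/Z_n(0)$. Lemmas \ref{lem:upper} and \ref{lem:lower} and dominated convergence give
$$
\limsup_{n\to\infty}\frac{\log\mathbb E[e^{zX_n}]}{\sqrt n}\le\int_{t_-}^{t_+}\bigl(P(\varrho,z\chi)-P(\varrho)\bigr)\,dt=zL+o(z)\qquad(z\to0).
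$$
Fix $z>0$ so small that the right side is at most $z(L+\eps/2)$. By Markov's inequality,
$$
\PP_n\bigl(X_n>(L+\eps)\sqrt n\bigr)\le e^{-z\eps\sqrt n/2+o(\sqrt n)}.
$$
Replacing $F$ by $-F$ bounds the other tail. The same argument with $\bar Z_n$ proves Theorem \ref{th:strict}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hooks}]
We have $m_k(\lambda)=\sum_x(1-\eta_x)\eta_{x+k}$. By Lemma \ref{lem:lower}, $\lambda$ is regular with probability tending to $1$. By Lemma \ref{lem:shape}, the terms with $x\notin\B$ then add up to $o(\sqrt n)$. So Theorem \ref{th:main} gives convergence in probability, and \eqref{eq:mk} gives convergence in mean. For strict partitions,
$$
m_k(\bl)=\sum_{x\ge0}(1-\eta_x)\eta_{x+k}+O(k),
$$
and we use Theorem \ref{th:strict} in the same way. By uniqueness, reversing and complementing words sends $\nu_\rho$ to $\nu_{1-\rho}$ when $\alpha=1$. So the integral over $[0,2]$ equals $c_k(1,\beta)/2$.

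It remains to study the dependence on $\beta$. By dominated convergence, it suffices to do so for a fixed irrational $\rho$. Write $\nu^\beta$ for $\nu_\rho$, and $\F^\beta$ for $\F_\rho$. If $\beta_i\to\beta>0$ and $\nu^{\beta_i}\to\nu$, then
$$
\F^\beta(\nu)\le\liminf\F^{\beta_i}(\nu^{\beta_i})\le\lim\F^{\beta_i}(\nu^\beta)=\F^\beta(\nu^\beta).
$$
So $\nu=\nu^\beta$, which proves continuity.

Next let $\beta\to0$. Cut a Sturmian word into blocks of length $R$, with a uniform random offset, and permute the letters of each block uniformly and independently. The resulting invariant measure has bounded $D_k$, hence finite energy. As $R\to\infty$, its entropy tends to that of the Bernoulli measure of density $\rho$. Comparing $\nu^\beta$ with these measures, we see that $\ent(\nu^\beta)$ tends to the Bernoulli entropy. The Bernoulli measure is the only measure of maximal entropy with density $\rho$, so $\nu^\beta$ converges to it. For $\alpha=1$ we have $t=2\cos\pi\rho$, and therefore
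$$
\lim_{\beta\to0}c_k(1,\beta)=2\pi\int_0^1\rho(1-\rho)\sin\pi\rho\,d\rho=\frac8{\pi^2}.
$$

Finally, apply Lemma \ref{lem:two} with $\nu=\nu'=\nu^\beta$ to one-element sets. With probability tending to $1$, both words have probability at least $e^{-R}$, and then $b_0\Gamma(d_{w,w'})\le2R+o(R)$. Each position at which one word reads $00$ and the other reads $11$ contributes $1$ to $\Gamma$. Since the words are independent, taking the expected number of such positions gives
$$
\nu^\beta(00)\,\nu^\beta(11)\le\frac1{b_0}=\frac2{c_0\beta}.
$$
Now $\nu^\beta(00)=1-\rho-\nu^\beta(01)$ and $\nu^\beta(11)=\rho-\nu^\beta(01)$. Hence $\nu^\beta(01)\to\min(\rho,1-\rho)$ as $\beta\to\infty$, and
$$
\lim_{\beta\to\infty}c_1(1,\beta)=2\pi\int_0^1\min(\rho,1-\rho)\sin\pi\rho\,d\rho=\frac4\pi.\qedhere
$$
\end{proof}

\end{document}
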